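\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sumstar}{\sideset{}{^*}\sum}

\title{On the Error Term in the One-Sheeted Hyperboloid Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The one-sheeted hyperboloid problem asks for the number of integer points on
$X_1^2+\cdots+X_{d-1}^2=X_d^2+h$ in a ball of radius $\sqrt R$. Lowry-Duda gave an asymptotic
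formula with error $O(R^{d/2-1-\lambda+\epsilon})$ for an explicit $\lambda<\frac16$, and the
spectral method on hyperbolic space has its natural limit at $\lambda=\frac12-\frac1d$.

We prove that $\lambda=\frac12$ is admissible for every $d\ge5$ and every $h\geq 1$, and that
this is best possible. For $d\ge6$ we find the exact order of the error term, and for $d=5$ we
find it up to a factor $(\log R)^{o(1)}$. For $d=4$ we prove the bound $O(R^{9/13+\epsilon})$,
where the spectral limit is $R^{3/4}$.
\end{abstract}

\section{Introduction}

\subsection{Lattice Points on Hyperboloids}

Fix integers $d\ge3$ and $h\ge1$, and consider the following relative of the Gauss circle
problem.
\begin{quote}
How many $x\in\mathbb Z^d$ satisfy both $x_1^2+\cdots+x_{d-1}^2=x_d^2+h$ and $\|x\|^2\le R$?
\end{quote}
Call this number $N_{d,h}(R)$, and write $r_k(n)$ for the number of representations of $n$ by
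$k$ squares. Sorting the points by their last coordinate gives
\begin{equation}\label{eq:N}
N_{d,h}(R)=\sum_{|m|\le T}r_{d-1}(m^2+h),\qquad T=\sqrt{(R-h)/2}.
\end{equation}

Oh and Shah \cite{OS} treated $d=3$ and square $h$ by ergodic methods. Lowry-Duda
\cite[Chapter 5]{LD} then used a shifted convolution Dirichlet series to show that
\begin{equation}\label{eq:LD}
N_{d,h}(R)=C_{d,h}R^{\frac d2-1}+O\big(R^{\frac d2-1-\lambda+\epsilon}\big),
\qquad \lambda=\frac{d-2}{6d+26},
\end{equation}
with an additional term $C'R^{1/2}\log R$ when $d=3$ and $h$ is a square.

Larger savings are known in closely related problems. After Hooley's work \cite{Ho63} on the
divisor analogue of the case $d=3$, Bykovski\u\i\ \cite{By84} obtained the error term that
corresponds to $\lambda=\frac16$, as did Good \cite{Go} for orbit counts in the hyperbolic plane.
For orbits in hyperbolic $(d-1)$-space, the theorem of Lax and Phillips \cite{LP} corresponds at
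best to $\lambda=\frac12-\frac1d$. Our problem counts hyperplanes rather than points, and
Laaksonen \cite{La} reached the same exponent for hyperplanes when $d=4$ and the group is
cocompact. More is known for almost every centre (see \cite{Vo}), but this says nothing about the
particular centre in \eqref{eq:N}.

\subsection{Outline and Statements of Main Results}

Our main result passes $\frac12-\frac1d$ in every dimension $d\ge4$.

\begin{theorem}\label{thm:main}
Let $d\ge4$ and $h\ge1$. There is a constant $C_{d,h}>0$ such that the discrepancy
$P_{d,h}(R)=N_{d,h}(R)-C_{d,h}R^{d/2-1}$ satisfies
\[
P_{d,h}(R)\ll
\begin{cases}
R^{9/13+\epsilon} & \text{if } d=4,\\
R\exp\big(C\sqrt{\log\log R}\,\big) & \text{if } d=5,\\
R^{(d-3)/2} & \text{if } d\ge6,
\end{cases}
\]
for every $\epsilon>0$ and some constant $C$.
\end{theorem}

The size of a single term of \eqref{eq:N} shows that little room is left when $d\ge5$. Phillips
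and Rudnick \cite{PR} observed the same obstruction for orbits of points.

\begin{theorem}\label{thm:omega}
For $d\ge4$ we have $P_{d,h}(R)=\Omega(R^{(d-3)/2})$. Moreover
$P_{5,h}(R)=\Omega(R\sqrt{\log\log R})$.
\end{theorem}

In terms of the saving $\lambda$, the comparison is as follows.
\begin{center}
\begin{tabular}{lcccc}
\toprule
 & \cite{LD} & Spectral limit & Theorem~\ref{thm:main} & Upper limit\\
\midrule
$d=4$ & $1/25$ & $1/4$ & $4/13$ & $1/2$\\
$d=5$ & $3/56$ & $3/10$ & $1/2$ & $1/2$\\
$d\ge6$ & $<1/6$ & $1/2-1/d$ & $1/2$ & $1/2$\\
\bottomrule
\end{tabular}
\end{center}
We expect $\lambda=\frac12$ for $d=4$ as well, but we do not prove this. We also prove nothing
new for $d=3$.

\subsection*{Overview of Methodology}

We open $r_{d-1}(m^2+h)$ as a sum over moduli and then sum over $m$. It is convenient to
normalize, and to look for a linear main term in
\[
\cR_d(T)=\sum_{|m|\le T}\frac{r_{d-1}(m^2+h)}{(m^2+h)^{(d-3)/2}}.
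\]

For $d\ge6$ the errors from the individual moduli are summable (\S\ref{sec:high}). This is the
classical approach to spheres of large dimension, except that $d=6$ needs Weil's bound.

For $d=4$ we are averaging class numbers (\S\ref{sec:four}). The problem resembles the prime
geodesic theorem, and our plan is that of Soundararajan and Young \cite{SY}, who built on
\cite{Iw,By94,LS}. Their exponent was recently lowered by Acosta Reche \cite{AR} and then to
$9/13$ by Kaneko \cite{Ka}. The sixth moment argument in Lemma~\ref{lem:sixth} is Kaneko's. In
those papers the smoothed sum is estimated through the explicit formula and the spectral
exponential sum of Luo and Sarnak. We estimate it directly, using Kloosterman sums of weight one
and the spectral large sieve restricted to squares.

For $d=5$ the sum over moduli diverges logarithmically (\S\ref{sec:five}). Classical logarithmic
savings in sums of this type come from Vinogradov's method \cite{Wa} or from Hooley's
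multiplicative argument \cite{Ho64}. We instead show that the frequencies at which a certain
multilinear sum is large lie in few residue classes, and that the frequencies we meet cannot
concentrate in so few. Playing a small exceptional set against a non-concentration estimate is
in the spirit of \cite{BLMV}.

\section{Useful Tools and Notation Reference}\label{sec:tools}

Implied constants may depend on $d$, $h$, $\epsilon$ and fixed smooth functions, and $\epsilon$
may change between occurrences. We write $e(x)=e^{2\pi ix}$ and
$\psi(x)=x-\lfloor x\rfloor-\frac12$. The nontrivial character modulo $4$ is $\chi_4$. The
Kloosterman sum is $S(m,n;c)$, and $S_{\chi_4}(m,n;c)$ is the same sum weighted by $\chi_4$ when
$4\mid c$. Finally,
\[
G(a,k;c)=\sum_{x\bmod c}e\Big(\frac{ax^2+kx}{c}\Big),\quad G(a;c)=G(a,0;c),\quad
\varrho_q(n)=\#\{x\bmod q:q\mid x^2+n\}.
\]

\subsection{Sums of squares}

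For $d\ge6$, Hardy's formula \cite{Ha,Gr} states that
\begin{equation}\label{eq:hardy}
r_{d-1}(n)=\frac{\pi^{(d-1)/2}}{\Gamma(\frac{d-1}2)}n^{\frac{d-3}2}\sum_{q\ge1}\mathfrak S_q(n)
+O(n^{\frac{d-1}4}),\qquad
\mathfrak S_q(n)=\sumstar_{a\bmod q}\Big(\frac{G(a;q)}q\Big)^{d-1}e\Big(\frac{-an}q\Big),
\end{equation}
and that the error term vanishes for $6\le d\le9$. Jacobi's formula can be written as
\begin{equation}\label{eq:jacobi}
\frac{r_4(n)}{8n}=\sum_{q\mid n}\frac{\varepsilon(q)}q,\qquad
\varepsilon(q)=\begin{cases}-3&\text{if }4\mid q,\\1&\text{otherwise.}\end{cases}
\end{equation}

\subsection{Zagier's $L$-series}

For an integer $\delta<0$, define
\[
L(s,\delta)=\frac{\zeta(2s)}{\zeta(s)}\sum_{q\ge1}
\frac{\#\{x\bmod 2q:x^2\equiv\delta\bmod 4q\}}{q^s}=\sum_{q\ge1}\frac{\lambda_q(\delta)}{q^s}.
\]
We use \cite[Proposition 3]{Za}. The series vanishes unless $\delta=Df^2$ with $D$ a fundamental
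discriminant, and in that case
\begin{equation}\label{eq:zagier}
L(s,\delta)=L(s,\chi_D)\sum_{ab\mid f}\mu(a)\chi_D(a)a^{-s}b^{1-2s}.
\end{equation}
It is entire, has polynomial growth in vertical strips, and satisfies
\begin{equation}\label{eq:fe}
L(1-s,\delta)=\Big(\frac{|\delta|}\pi\Big)^{s-\frac12}
\frac{\Gamma(\frac{1+s}2)}{\Gamma(1-\frac s2)}L(s,\delta).
\end{equation}
The number $\sqrt{|\delta|}L(1,\delta)/\pi$ is the Hurwitz class number, so Gauss's theorem on
three squares reads
\begin{equation}\label{eq:gauss}
r_3(n)=\frac{24}\pi\sqrt n\,\big(L(1,-4n)-L(1,-n)\big).
\end{equation}

\subsection{The quadratic large sieve}

Heath-Brown \cite[Corollary 3]{HB} proved that, with $D$ running over fundamental discriminants,
\begin{equation}\label{eq:HB}
\sum_{|D|\le Z}\Big|\sum_{n\le N}a_n\chi_D(n)\Big|^2\ll(ZN)^\epsilon(Z+N)N\max_n|a_n|^2.
\end{equation}

\subsection{The Kuznetsov formula in weight one}

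We work on $\Gamma_0(4)$ with the character $\chi_4$, and take the following facts from
Drappeau's extension \cite[\S4]{Dr} of \cite{DI}. The cusps $\infty$ and $0$ are singular. For
suitable scaling matrices their Kloosterman sums are
\[
S_{\infty\infty}(m,n;c)=S_{\chi_4}(m,n;c)\quad(4\mid c),\qquad
S_{\infty0}(m,n;2c)=\chi_4(c)S(\bar4m,n;c)\quad(c\text{ odd}),
\]
and no other moduli occur.

Let $\int d\varpi$ denote the sum over Maass cusp forms together with the integral over the
continuous spectrum. All spectral parameters $t_\varpi$ are real, since the weight is one
\cite[(4.40)]{DFI}. For $n\geq1$, normalize the Fourier coefficients $\rho_{\varpi\mathfrak a}$ of
\cite{Dr} by
\[
\nu_{\varpi\mathfrak a}(\pm n)=(1+|t_\varpi|)^{\pm1/2}(n/\cosh\pi t_\varpi)^{1/2}
\rho_{\varpi\mathfrak a}(\pm n).
\]
Then for $m,n\ge1$, $\mathfrak a\in\{\infty,0\}$ and $\phi\in C_c^\infty(0,\infty)$,
\begin{equation}\label{eq:kuz}
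\sum_c\frac{S_{\infty\mathfrak a}(m,-n;c)}c\,\phi\Big(\frac{4\pi\sqrt{mn}}c\Big)
=\int\check\phi(t_\varpi)\,\overline{\nu_{\varpi\infty}(m)}\,\nu_{\varpi\mathfrak a}(-n)\,d\varpi,
\end{equation}
where $\check\phi(t)=-8i\cosh(\pi t)\int_0^\infty K_{2it}(x)\phi(x)\,dx/x$. For $\Delta,N\ge1$
the spectral large sieve gives
\begin{equation}\label{eq:sls}
\int_{|t_\varpi|\le\Delta}\Big|\sum_{n\le N}a_n\nu_{\varpi\mathfrak a}(\pm n)\Big|^2d\varpi
\ll N^\epsilon(\Delta^2+N)\sum_n|a_n|^2.
\end{equation}

\section{Complete Sums and Dimension $\geq 6$}\label{sec:high}

Define
\[
A_c(n)=\frac1c\sumstar_{a\bmod c}G(a;c)e\Big(\frac{an}c\Big),\qquad
\cK^\pm(k;c)=\sum_{m\bmod c}A_c\big(\pm(m^2+h)\big)e\Big(\frac{km}c\Big).
\]
Orthogonality of additive characters gives $\varrho_q(n)=\sum_{c\mid q}A_c(n)$.

\begin{lemma}\label{lem:complete}
We have $A_c=0$ for $c\equiv2\bmod4$, and $\cK^\pm(k;c)=0$ if $4\mid c$ and $k$ is odd. In the
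remaining cases,
\begin{align*}
\cK^+(k;c)&=\chi_4(c)S(h,-\bar4k^2;c), & \cK^-(k;c)&=S(-h,\bar4k^2;c) &&(c\text{ odd}),\\
\cK^+(k;c)&=2iS_{\chi_4}(h,-k^2/4;c), & \cK^-(k;c)&=2S(-h,k^2/4;c) &&(4\mid c,\ 2\mid k).
\end{align*}
Consequently $\cK^\pm(k;c)\ll c^{1/2+\epsilon}$, and for every interval $I$,
\begin{equation}\label{eq:incomplete}
\sum_{m\in I}A_c\big(\pm(m^2+h)\big)=|I|\frac{\cK^\pm(0;c)}c+O(c^{1/2+\epsilon}).
\end{equation}
\end{lemma}

\begin{proof}
Executing the sum over $m$ gives
\[
\cK^\pm(k;c)=\frac1c\sumstar_{a\bmod c}G(a;c)G(\pm a,k;c)e(\pm ah/c).
\]
Let $(a,c)=1$. If $c$ is odd, then $G(a,k;c)=e(-\overline{4a}k^2/c)G(a;c)$ and
$G(a;c)^2=\chi_4(c)c$. If $c\equiv2\bmod4$, then $G(a;c)=0$. If $4\mid c$, then $G(a,k;c)$ vanishes
for odd $k$, while $G(a,2k;c)=e(-\bar ak^2/c)G(a;c)$ and $G(a;c)^2=2i\chi_4(a)c$. Together with
$G(-a;c)=\overline{G(a;c)}$, these give the formulas.

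Next note that $2iS_{\chi_4}(h,n;c)=S(h+\frac c4,n;c)-S(h-\frac c4,n;c)$, and that
$(h\pm\frac c4,c)\le4h$. Weil's bound therefore applies in every case, and
\eqref{eq:incomplete} follows by completion.
\end{proof}

\begin{proposition}\label{prop:high}
For $d\ge6$ there is a constant $\mathfrak c_{d,h}$ with $\cR_d(T)=\mathfrak c_{d,h}T+O(1)$.
\end{proposition}

\begin{proof}
The error in \eqref{eq:hardy} vanishes for $d\le9$. For $d\geq10$ it contributes
$O(\sum_{m\geq1} m^{(5-d)/2})=O(1)$. Since $\mathfrak S_q\ll q^{(3-d)/2}$, the singular series
converges absolutely and uniformly. It therefore suffices to show that
$\sum_{|m|\le T}\mathfrak S_q(m^2+h)$ differs from $2T$ times the mean value of its summand by an
amount summable in $q$.

If $d\ge7$, completion gives
\[
\sum_{|m|\le T}e(-am^2/q)=2T\,G(-a;q)/q+O(q^{1/2}\log2q)\qquad\text{for }(a,q)=1.
\]
The difference is then $O(q^{2-d/2}\log2q)$, which is summable.

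If $d=6$, we use that $G(a;q)^4$ equals $q^2$ for odd $q$ and $-4q^2$ for $4\mid q$. Hence
$\mathfrak S_q(n)$ is $q^{-2}A_q(-n)$ or $-4q^{-2}A_q(-n)$. By \eqref{eq:incomplete} the
difference is $O(q^{-3/2+\epsilon})$, which is again summable.
\end{proof}

\section{Dimension $4$}\label{sec:four}

Fix $\beta\in\{1,4\}$ and put $\delta_m=-\beta(m^2+h)$. In view of \eqref{eq:gauss}, we must
average $L(1,\delta_m)$. The congruence counts defining $L(s,-4n)$ and $L(s,-n)$ are
$\varrho_q(n)$ and $\frac12\varrho_{4q}(n)$ respectively. It follows that
\begin{equation}\label{eq:lambda}
\lambda_q(-4n)=\sum_{u^2c=q}A_c(n),\qquad
\lambda_q(-n)=\frac12\sum_{u^2c=q}\big(\mathbf 1_{2\nmid c}\,A_c(n)+A_{4c}(n)\big).
\end{equation}
Let $\bar\lambda_q$ be the mean value of the periodic function $m\mapsto\lambda_q(\delta_m)$. By
Lemma~\ref{lem:complete}, the series $\bar L(s)=\sum_q\bar\lambda_qq^{-s}$ converges absolutely for
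$\Re s>\frac12$, and for every interval $I$,
\begin{equation}\label{eq:lambdasum}
\sum_{m\in I}\lambda_q(\delta_m)=|I|\bar\lambda_q+O(q^{1/2+\epsilon}).
\end{equation}

Fix a smooth function $W$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Then
$V(x)=W(x)-W(2x)$ is supported in $[\frac12,2]$. For $Q=1,2,4,\ldots$ put
\[
\cS_Q(m)=\sum_q\frac{\lambda_q(\delta_m)}qV\Big(\frac qQ\Big),\qquad
\bar\cS_Q=\sum_q\frac{\bar\lambda_q}qV\Big(\frac qQ\Big).
\]
For the rest of this section $T$ is large and $I=(T_1,T_2]\subseteq(T,2T]$.

\subsection{Truncation}

\begin{lemma}\label{lem:trunc}
If $Q_1\le T^2$ is a power of two, then
\[
\sum_{m\in I}\Big(\sum_{Q\le Q_1}\cS_Q(m)-L(1,\delta_m)\Big)
\ll T^\epsilon\big(TQ_1^{-1/2}+T^2Q_1^{-3/2}\big).
\]
\end{lemma}

\begin{proof}
The sum over $Q$ equals $\sum_q\lambda_q(\delta_m)q^{-1}W(q/Q_1)$. The Mellin transform
$\widetilde W$ decays rapidly on vertical lines. Its only pole is at $0$, and is simple with
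residue $1$. By Mellin inversion, a contour shift and \eqref{eq:fe}, the expression to be bounded
is
\[
\frac1{2\pi i}\int_{(\sigma)}\frac{\Gamma(\frac{1+s}2)}{\Gamma(1-\frac s2)}
\widetilde W(-s)Q_1^{-s}\sum_{m\in I}\Big(\frac{|\delta_m|}\pi\Big)^{s-\frac12}L(s,\delta_m)\,ds,
\qquad\sigma=\tfrac32+2\epsilon.
\]
Expand $L(s,\delta_m)$, and apply \eqref{eq:lambdasum} with partial summation. This replaces
$L(s,\delta_m)$ by $\bar L(s)$, with an error $O(|s|T^{2\sigma-1})$ in the sum over $m$. That error
contributes $O(T^{2+\epsilon}Q_1^{-3/2})$. In the term containing $\bar L(s)$ we move the line to
$\Re s=\frac12+\epsilon$. No pole is crossed, and trivial estimation gives
$O(T^{1+\epsilon}Q_1^{-1/2})$.
\end{proof}

\subsection{Spectral analysis of the smoothed sum}

\begin{lemma}\label{lem:bessel}
Let $0<X\ll1$, $F\in\mathbb R$ and $\Delta=1+|F|$. Suppose that $\phi(x)=g(x/X)e(Fx/X)$, where $g$
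is smooth and supported in $[\frac14,8]$. Then for real $t$,
\[
\check\phi(t)\ll\|g\|_{C^4}\log(2+X^{-1})\,\Delta^{-1}(1+|t|/\Delta)^{-3}.
\]
\end{lemma}

\begin{proof}
The formula $K_{2it}(x)=\int_0^\infty e^{-x\cosh u}\cos(2tu)\,du$ shows that $K_{2it}(x)$ and
$xK'_{2it}(x)$ are $O(\log(2+x^{-1}))$. For $|t|\le1$ the claim follows, after one integration by
parts if $|F|\geq1$.

For $|t|>1$ we use the power series
\[
\cosh(\pi t)K_{2it}(x)=\frac\pi{4i\sinh\pi t}\sum_\pm\mp\sum_{l\ge0}
\frac{(x/2)^{2l\pm2it}}{l!\,\Gamma(l+1\pm2it)}.
\]
Since $|\sinh(\pi t)\Gamma(l+1\pm2it)|\gg|t|^{1/2}$, we obtain
\[
\check\phi(t)\ll|t|^{-1/2}\sum_\pm\sum_{l\ge0}\frac{X^{2l}}{l!}
\Big|\int g(y)y^{2l-1\pm2it}e(Fy)\,dy\Big|.
\]
If $|t|\asymp|F|$, the second derivative test bounds the integral by
$e^{O(l+1)}\|g\|_{C^4}|t|^{-1/2}$. Otherwise there is no stationary point, and four integrations
by parts give $e^{O(l+1)}\|g\|_{C^4}\max(|t|,|F|)^{-4}$. Summing over $l$ proves the lemma.
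\end{proof}

\begin{lemma}\label{lem:kloos}
Let $\frac12\le M\le C$ and $\theta\in\mathbb R$. Let $\Phi$ be smooth on $(0,\infty)$, with
$\xi^i\Phi^{(i)}(\xi)\ll1$ for $0\leq i\le4$. If $c$ runs either over the odd positive integers or
over the positive multiples of $4$, then
\[
\sum_{M<k\le2M}\sum_c\frac{\cK^+(k;c)}{kc}V\Big(\frac cC\Big)\Phi\Big(\frac kc\Big)
e\Big(\frac{\theta k}c\Big)\ll(2C)^\epsilon M^{1/2}\Big(1+\frac{|\theta|}C\Big).
\]
\end{lemma}

\begin{proof}
Put $y=kC/(cM)$, which lies in $[\frac12,4]$ for every nonzero term. Insert a smooth factor
$g_0(y)$ that equals $1$ there and is supported in $[\frac14,8]$. Then separate the variables by
\[
V(c/C)=\frac1{2\pi}\int\widetilde V(iu)(M/k)^{iu}y^{iu}\,du.
\]
For each $u$ the weight is $(M/k)^{iu}\phi(2\pi\sqrt h\,k/c)$, where $\phi$ is as in
Lemma~\ref{lem:bessel} with
\[
X=2\pi\sqrt h\,M/C,\qquad F=\theta M/C,\qquad g(y)=g_0(y)y^{iu}\Phi(yM/C).
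\]
The bound $\|g\|_{C^4}\ll(1+|u|)^4$ is absorbed by the decay of $\widetilde V$.

By Lemma~\ref{lem:complete}, $\cK^+(k;c)$ equals $S_{\infty0}(h,-k^2;2c)$ for odd $c$. It equals
$2iS_{\infty\infty}(h,-(k/2)^2;c)$ for $4\mid c$ and even $k$. In both cases the argument of $\phi$
in \eqref{eq:kuz} is $2\pi\sqrt h\,k/c$. Our sum therefore becomes a constant multiple of
\[
\int\check\phi(t_\varpi)\overline{\nu_{\varpi\infty}(h)}
\sum_na_n\nu_{\varpi\mathfrak a}(-n)\,d\varpi,
\]
where $a_n$ is supported on squares $n\le4M^2$ and $\sum|a_n|^2\ll1/M$.

Split the spectrum into $|t_\varpi|\le\Delta$ and the ranges $|t_\varpi|\asymp2^i\Delta$ with
$i\geq 1$. By Lemma~\ref{lem:bessel}, Cauchy--Schwarz and \eqref{eq:sls}, the $i$th range
contributes
\[
\ll(2C)^\epsilon\,\Delta^{-1}2^{-3i}\cdot2^i\Delta\cdot(2^i\Delta+M)M^{-1/2}.
\]
The total is $O((2C)^\epsilon(\Delta+M)M^{-1/2})$, and $\Delta=1+|\theta|M/C$.
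\end{proof}

Now let $T^{1/3}\le H\le T^{2/3}$. Fix a smooth $\varphi\ge0$ supported in $[-1,1]$ with integral
$1$, and let $w$ be the convolution of $\mathbf 1_I$ with $H^{-1}\varphi(\cdot/H)$. Then
$|w-\mathbf 1_I|\le1$, and the difference is supported within distance $H$ of the endpoints of
$I$.

\begin{lemma}\label{lem:smooth}
For $Q\le T^2$,
\[
\sum_mw(m)\cS_Q(m)=|I|\bar\cS_Q+O\Big(T^\epsilon\big(T(HQ)^{-1/2}+(Q/H)^{1/2}\big)\Big).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:lambda}, $\cS_Q(m)$ is a fixed linear combination of two sums of the form
\[
\sum_uu^{-2}\sum_cc^{-1}A_c(m^2+h)V(c/C).
\]
Here $c$ is odd or $4\mid c$, and $C$ is $Q/u^2$ or $4Q/u^2$. Poisson summation gives
\[
\sum_mw(m)A_c(m^2+h)=\frac1c\sum_{k\in\mathbb Z}\hat w\Big(\frac kc\Big)\cK^+(k;c),\qquad
\hat w(\xi)=\frac{e(-T_1\xi)-e(-T_2\xi)}{2\pi i\xi}\,\hat\varphi(H\xi).
\]
The terms with $k=0$ add up to $|I|\bar\cS_Q$. The terms with $|k|>CT^\epsilon/H$ are negligible,
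by the decay of $\hat\varphi$.

Since $\cK^+$ is even in $k$, the other terms split into dyadic sums covered by
Lemma~\ref{lem:kloos}, with $\Phi(\xi)=\hat\varphi(\pm H\xi)$ and $|\theta|\le2T$. They contribute
\[
\ll T^\epsilon\sum_{u\ll Q^{1/2}}\frac1{u^2}\Big(\frac Q{u^2H}\Big)^{1/2}
\Big(1+\frac{Tu^2}Q\Big),
\]
which is within the stated bound.
\end{proof}

\subsection{Removing the smoothing}

The next lemma follows the proof of \cite[Proposition 3.1]{Ka}.

\begin{lemma}\label{lem:sixth}
For $Q\le T^2$ we have $\sum_{1\le m\le3T}|\cS_Q(m)|^6\ll T^\epsilon(1+T^2Q^{-3})$.
\end{lemma}

\begin{proof}
We need only consider those $m$ for which $\delta_m=D_mf_m^2$ with $D_m$ fundamental. Each value
$D$ occurs for $O(\log T)$ of them. Indeed, $(\sqrt\beta\,m)^2-|D|f_m^2=-\beta h$. If $|D|$ is a
square, this equation has $O(1)$ solutions. Otherwise $\sqrt\beta\,m+f_m\sqrt{|D|}$ generates one of
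the $O(1)$ ideals of norm $\beta h$ in a real quadratic field. Each such ideal has $O(\log T)$
generators between $1$ and $O(T)$, because the fundamental unit is at least $(1+\sqrt5)/2$.

By \eqref{eq:zagier},
\[
\cS_Q(m)=\sum_{ab\mid f_m}\frac{\mu(a)\chi_{D_m}(a)}{ab}B_{Q/ab^2}(D_m),\qquad
B_Y(D)=\sum_n\frac{\chi_D(n)}nV\Big(\frac nY\Big).
\]
Applying \eqref{eq:HB} to $B_Y^3$ gives $\sum_{|D|\le Z}|B_Y(D)|^6\ll T^\epsilon(1+ZY^{-3})$ for
$Y,Z\ll T^2$. Each $m$ has $O(T^\epsilon)$ pairs $(a,b)$, and $ab\mid f_m$ forces
$|D_m|\ll T^2/(ab)^2$. H\"older's inequality now bounds the sixth moment by
\[
T^\epsilon\sum_{a,b\geq1}\frac1{(ab)^6}\Big(1+\frac{T^2}{(ab)^2}\cdot\frac{a^3b^6}{Q^3}\Big)
\ll T^\epsilon(1+T^2Q^{-3}).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:four}
There is a constant $\mathfrak c_{4,h}$ with $\cR_4(T)=\mathfrak c_{4,h}T+O(T^{5/13+\epsilon})$.
\end{proposition}

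\begin{proof}
By \eqref{eq:gauss} and dyadic subdivision, it is enough to prove that
\begin{equation}\label{eq:goal4}
\sum_{m\in I}L(1,\delta_m)=|I|\bar L(1)+O(T^\epsilon E),\qquad E=T^{5/13}.
\end{equation}
Put $H=T^2E^{-4}$, and choose a power of two $Q_1\asymp T^2E^{-2}$. The error in
Lemma~\ref{lem:trunc} is then $O(T^\epsilon E)$. The same bound holds for
$|I|(\bar L(1)-\sum_{Q\le Q_1}\bar\cS_Q)$, which is $O(TQ_1^{-1/2+\epsilon})$. It remains to show
that
\[
\sum_{m\in I}\cS_Q(m)=|I|\bar\cS_Q+O(T^\epsilon E)\qquad(Q\le Q_1).
\]

For $Q\le E^2$ this follows from \eqref{eq:lambdasum}. For $E^2<Q\le Q_1$, both terms in the error
of Lemma~\ref{lem:smooth} are $O(T^\epsilon E)$. In this range $Q^3>T^2$, so H\"older's inequality
and Lemma~\ref{lem:sixth} give
\begin{equation}\label{eq:unsmooth}
\sum_m|w(m)-\mathbf 1_I(m)|\,|\cS_Q(m)|\ll T^\epsilon H^{5/6}=T^\epsilon E.
\end{equation}
This proves \eqref{eq:goal4}.
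\end{proof}

\begin{remark}
Suppose that no $L(s,\chi_D)$ with $D<0$ vanishes in $\Re s>\sigma$, where
$\frac12\le\sigma<1$. Then $L(s,\delta_m)\ll(T|s|)^\epsilon$ on $\Re s=\sigma+\epsilon$, and so
$\cS_Q(m)\ll T^\epsilon Q^{\sigma-1}$. Using this in \eqref{eq:unsmooth} allows
$E=T^{2/(7-2\sigma)}$, with the rest of the proof unchanged. The exponent $\frac9{13}$ is then
replaced by $\frac12+\frac1{7-2\sigma}$, which is $\frac23$ under the Riemann hypothesis for these
$L$-functions. The same exponent appears for prime geodesics in \cite{AR,Ka}.
\end{remark}

\section{Dimension $5$}\label{sec:five}

Let $g(q)=\varrho_q(h)$ if $(q,2h)=1$, and $g(q)=0$ otherwise. This function is multiplicative,
and its values at prime powers are $0$ or $2$. We have $g\le1*\chi$ for the nonprincipal character
$\chi=(\frac{-4h}\cdot)$, so $\sum_{q\le y}g(q)\ll y$. In this section $p$, $r$ and $\ell$ always
denote primes.

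Let $X$ be large and put $\cL=\log X$. We consider integers $x$ with the following property.
\begin{quote}
(D) For all integers $1\le b\le X$ and $|n|\le X^2$, the number $bx+n$ is divisible by $O(\cL)$
primes $\ell\le2X$ with $g(\ell)\ne0$.
\end{quote}
There is no restriction on the size of $x$. Our aim is the following estimate.

\begin{proposition}\label{prop:psi}
Uniformly for $x$ satisfying {\rm(D)} and for integers $1\le v\le X$,
\[
\sum_{q\le X/v}\frac{g(q)}q\psi\Big(\frac x{vq}\Big)\ll\exp\big(O(\sqrt{\log\cL}\,)\big).
\]
\end{proposition}

\subsection{A multilinear estimate}

Set
\[
\eta=\cL^{-5},\qquad z=\eta^{-40},\qquad u_0=\lceil\sqrt{\log\cL}\,\rceil,\qquad
U=\Big\lceil\frac{\log(z\cL)}{\log2}\Big\rceil\asymp u_0^2.
\]
Given $z\le Y\le P\le X$, let $\cI_u$ be the set of primes in $(P^{4^{-u-1}},P^{4^{-u}}]$. Call the
integer $u$ \emph{admissible} if $u\ge u_0$ and $P^{4^{-u-1}}\ge2Y$. There are $O(\log\cL)$
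admissible values, and each satisfies $1\le\sum_{p\in\cI_u}1/p\le2$ by Mertens' theorem.

\begin{lemma}\label{lem:multi}
Let $u_1,\ldots,u_j$ be admissible, with $\sum u_i\ge U$ and $j\le U/u_0+1$. Choose $p_i\in\cI_{u_i}$
independently, with probability proportional to $1/p_i$. Let $1\le k\le\cL$ and $1\le w\le X/P$ be
integers, and let $|\gamma(r,p_1,\ldots,p_j)|\le1$. If $x$ satisfies {\rm(D)}, then
\[
\sum_{\substack{P<\ell\le2P\\ g(\ell)\ne0}}\ \sum_{Y<r\le2Y}
\Big|\E\,\gamma(r,p_1,\ldots,p_j)\,e\Big(\frac{kx}{w\ell rp_1\cdots p_j}\Big)\Big|\ll\eta PY.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: sampling.}
For each $i$ take $2^{u_i}$ independent copies $p_{i,t}$ of $p_i$. Let $D$ be the product of all
these samples. Since $j\ll u_0$,
\[
2Y<D\le P^{\sum_i2^{-u_i}}\le P^{1/11}.
\]
Moreover $D$ is coprime to every $r\le2Y$.

Let $\cT=\prod_i\{1,\ldots,2^{u_i}\}$, so that $|\cT|\ge z\cL$. For $\mathbf t\in\cT$ put
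$\Pi_{\mathbf t}=p_{1,t_1}\cdots p_{j,t_j}$. For $y\in\mathbb Z$ define
\[
F_r(y)=\frac1{|\cT|}\sum_{\mathbf t\in\cT}\gamma(r,p_{1,t_1},\ldots,p_{j,t_j})\,
e\Big(\frac y{r\Pi_{\mathbf t}}\Big),
\]
which has period $rD$. Put $y_\ell=\lfloor kx/(w\ell)\rfloor$. The expectation in the lemma equals
$\E F_r(y_\ell)+O(1/Y)$. It therefore suffices to prove that
$\E\sum_{\ell,r}|F_r(y_\ell)|\ll\eta PY$.

\emph{Step 2: $F_r$ is large in few classes.}
Let $\kappa=\lceil\log Y/\log z\rceil$. Then $\kappa\le\cL$ and $Y\le z^\kappa\le Y^2$. For any
integer $y_0$, orthogonality gives
\begin{equation}\label{eq:moment}
\sum_{a\bmod r}|F_r(y_0+Da)|^{2\kappa}\le r\,\mathcal E_r,
\end{equation}
where $\mathcal E_r$ is the proportion of $(\mathbf t_1,\ldots,\mathbf t_{2\kappa})\in\cT^{2\kappa}$
for which
\[
\overline{\Pi_{\mathbf t_1}}+\cdots+\overline{\Pi_{\mathbf t_\kappa}}
-\overline{\Pi_{\mathbf t_{\kappa+1}}}-\cdots-\overline{\Pi_{\mathbf t_{2\kappa}}}\equiv0\pmod r.
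\]

The tuples whose second half is a permutation of the first have proportion at most
$(\kappa/|\cT|)^\kappa\le1/Y$. For any other tuple, the left side is a polynomial of degree $j$ in
the independent variables $\overline{p_{i,t}}$. It is nonzero modulo $r$, because its coefficients
are at most $\kappa<r$ in absolute value. Each variable takes a given value with probability at most
\[
\max_a\sum_{\substack{2Y<n\le P\\ n\equiv a\bmod r}}\frac1n\ll\frac\cL Y.
\]
By the Schwartz--Zippel argument (induction on the variables), the polynomial vanishes with
probability $O(j\cL/Y)$. Hence $\E(r\mathcal E_r)\ll\cL^2$.

Call $r$ \emph{regular} if $r\mathcal E_r\le Y^{1/10}$. This fails with probability
$O(\cL^2Y^{-1/10})=O(\eta)$, so the irregular $r$ contribute acceptably. From now on fix the
samples and consider only regular $r$. We have $\eta^{-2\kappa}=z^{\kappa/20}\le Y^{1/10}$. Thus
\eqref{eq:moment} shows that each class modulo $D$ contains at most $Y^{1/5}$ classes modulo $rD$
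on which $|F_r|\ge\eta$.

\emph{Step 3: the $y_\ell$ do not concentrate.}
We claim that for $1\leq M\le P$ and every $a$,
\begin{equation}\label{eq:nonconc}
\#\{P<\ell\le2P:\ g(\ell)\ne0,\ y_\ell\equiv a\bmod M\}\ll\cL PM^{-1/2}.
\end{equation}
By Dirichlet's theorem there is $1\le b\le M^{1/2}$ with $\|ba/M\|\le M^{-1/2}$. If
$y_\ell\equiv a\bmod M$, then $kx/(w\ell M)$ is within $1/M$ of $a/M$ modulo $1$, and so
\[
\|bkx/(w\ell M)\|\le2M^{-1/2}.
\]
Hence $w\ell M$ divides $bkx+n$ for some integer $|n|\le4wPM^{1/2}\le X^2$. As
$n\equiv-bkx\bmod wM$, there are $O(PM^{-1/2})$ possible values of $n$. Since $bk\le X$, property
(D) allows $O(\cL)$ primes $\ell$ for each. This proves \eqref{eq:nonconc}.

\emph{Step 4: comparison.}
Let $s$ be the least integer with $Y^s\ge D^4$. Then $s\le\cL\le\eta Y/2$ and $Y^s\le D^5$. For
distinct regular primes $r_1,\ldots,r_s$, put $M=Dr_1\cdots r_s$. Then
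$M\le DY^{2s}\le D^{11}\le P$.

By Step 2 and the Chinese remainder theorem, at most $DY^{s/5}$ classes $y\bmod M$ have
$|F_{r_i}(y)|\ge\eta$ for all $i$. By \eqref{eq:nonconc}, these classes contain $y_\ell$ for
$O(\cL PD^{1/2}Y^{-3s/10})$ primes $\ell$.

Call $\ell$ \emph{exceptional} if $|F_r(y_\ell)|\ge\eta$ for at least $\eta Y$ regular $r$. Such an
$\ell$ is counted by at least $(\eta Y/2)^s$ of the at most $Y^s$ tuples $(r_1,\ldots,r_s)$. Since
$2/\eta\le Y^{1/20}$, the number of exceptional $\ell$ is
\[
\ll\cL PD^{1/2}Y^{-s/4}\le\cL PD^{-1/2}\le\eta P.
\]
Every other $\ell$ has $\sum_{r\text{ regular}}|F_r(y_\ell)|\le2\eta Y$, and the lemma follows.
\end{proof}

\subsection{Factoring the modulus}

\begin{proof}[Proof of Proposition~\ref{prop:psi}]
We may discard any set of $q$ on which $\sum g(q)/q$ is $\exp(O(u_0))$. The $q$ divisible by the
square of a prime exceeding $z$ have total weight $O(\cL/z)$. Those with at most one prime factor
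exceeding $z$ have weight $O((\log z)^2\log\cL)$. We discard both sets.

For the other $q$, let $r$ be the least prime factor exceeding $z$, and let $\ell$ be the greatest.
Define $Y,P\in\{z,2z,4z,\ldots\}$ by $Y<r\le2Y$ and $P<\ell\le2P$. We replace the condition $vq\le X$
by $v(q/\ell)P\le X$. This adds only terms with $X<vq\le2X$, of total weight $O(1)$.

Put $u(p)=u$ if $p\in\cI_u$ with $u$ admissible, and $u(p)=0$ otherwise. Call $q$ \emph{rich} if
$\sum_{p\mid q}u(p)\ge U$. By Rankin's trick, the $q$ with given $r$ and $\ell$ that are not rich
have weight at most
\[
\frac{4e^{U/u_0}}{r\ell}\prod_{p\le z}\Big(1+\frac2{p-1}\Big)
\prod_{Y<p\le2P}\Big(1+\frac{2e^{-u(p)/u_0}}p\Big).
\]
In the last product, the primes with $u(p)=0$ lie in $(Y,(2Y)^4]\cup(P^{4^{-u_0}},2P]$, so their
reciprocals sum to $O(u_0)$. The other primes contribute $O(\sum_ue^{-u/u_0})=O(u_0)$ to the
logarithm of the product. Summing over $r$ and $\ell$, we find that the $q$ which are not rich have
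weight $\exp(O(u_0))$. We discard them.

For rich $q$, list the prime factors with $u(p)>0$ in increasing order. Let $p_1<\cdots<p_j$ be the
shortest initial segment with $\sum u(p_i)\ge U$, so that $j\le U/u_0+1$. This gives a unique
factorization
\[
q=w\,r\,p_1\cdots p_j\,\ell.
\]
Fix $Y$, $P$, $w$, $j$ and the values $u_i=u(p_i)$. The only conditions on $\ell$ are that
$P<\ell\le2P$ and that $\ell$ exceeds every prime factor of $w$. All other conditions involve only
$r,p_1,\ldots,p_j$. They can be absorbed into $\gamma$, together with the factor
$2^{-j-1}g(r)g(p_1)\cdots g(p_j)Y/r$.

We apply Lemma~\ref{lem:multi} with $vw$ in place of $w$. For $1\le k\le\cL$, it shows that these
$q$ contribute $O(4^j\eta\,g(w)/w)$ to $\sum g(q)q^{-1}e(kx/vq)$. There are $O(\cL^2)$ pairs
$(Y,P)$ and $(\log\cL)^{O(u_0)}=\cL^{o(1)}$ tuples $(u_i)$. Also $4^j=\cL^{o(1)}$ and
$\sum_{w\le X}g(w)/w\ll\cL$. Therefore
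\[
\sum_{q\text{ rich}}\frac{g(q)}qe\Big(\frac{kx}{vq}\Big)\ll\cL^{-1}\qquad(1\le|k|\le\cL).
\]

Finally, by \cite{Va}, $\psi$ lies between two trigonometric polynomials of degree at most $\cL$
whose constant terms are $O(1/\cL)$ and whose $k$th coefficients are $O(1/|k|)$. Since $g\ge0$, the
rich $q$ contribute $O(1)$ to the sum in the proposition.
\end{proof}

\begin{proposition}\label{prop:five}
There are constants $\mathfrak c_{5,h}$ and $C$ with
$\cR_5(T)=\mathfrak c_{5,h}T+O(\exp(C\sqrt{\log\log T}\,))$.
\end{proposition}

\begin{proof}
We may take $T$ to be a large integer. Put $X=T^2+h$. Apply \eqref{eq:jacobi} and count $m$ in
residue classes, using the symmetry $\nu\mapsto-\nu$ of the roots. This gives
\[
\cR_5(T)=16T\sum_{q\le X}\frac{\varepsilon(q)\varrho_q(h)}{q^2}
-16\sum_{q\le X}\frac{\varepsilon(q)}q\sum_{\substack{\nu\bmod q\\ q\mid\nu^2+h}}
\psi\Big(\frac{T-\nu}q\Big).
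\]
Extending the first sum to infinity costs $O(1)$ and defines $\mathfrak c_{5,h}$.

In the second sum write the modulus as $vq$, with $v\mid(2h)^\infty$ and $(q,2h)=1$. Then
$\varepsilon(vq)=\varepsilon(v)$ and $\sum_v\varrho_v(h)/v\ll1$. So we may fix $v$ and a root $\nu_0$
modulo $v$.

For each $p\le2X$ with $g(p)=2$, choose one of the two square roots of $-h$ in $\mathbb Z_p$,
uniformly and independently. Let $\xi$ be an integer congruent to $\nu_0$ modulo $v$, and congruent
to each chosen root modulo a power of $p$ exceeding $2X$. For $q\leq X$,
\[
\sum_{\substack{\nu\bmod vq,\ vq\mid\nu^2+h\\ \nu\equiv\nu_0\bmod v}}\psi\Big(\frac{T-\nu}{vq}\Big)
=g(q)\,\E\,\psi\Big(\frac{T-\xi}{vq}\Big).
\]

Every such $x=T-\xi$ satisfies (D). Indeed, if $\ell\le2X$, $g(\ell)\ne0$ and $\ell\mid bx+n$, then
$\ell$ divides $(bT+n)^2+hb^2$, which is a positive integer of size $X^{O(1)}$.
Proposition~\ref{prop:psi} completes the proof.
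\end{proof}

\section{Proof of Main Theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:high}, \ref{prop:four} and \ref{prop:five} give
$\cR_d(t)=\mathfrak c_{d,h}t+O(E_d(T))$ for $0\le t\le T$. Here $E_4(T)=T^{5/13+\epsilon}$,
$E_5(T)=\exp(C\sqrt{\log\log T})$, and $E_d(T)=1$ for $d\ge6$. Partial summation in \eqref{eq:N}
yields
\[
N_{d,h}(R)=\frac{\mathfrak c_{d,h}}{d-2}T^{d-2}+O\big(T^{d-3}E_d(T)\big).
\]
Since $T^{d-2}=(R/2)^{d/2-1}+O(R^{d/2-2})$, the stated bounds hold with
$C_{d,h}=2^{1-d/2}\mathfrak c_{d,h}/(d-2)$.

It remains to see that $C_{d,h}>0$. For $d\ge5$ and odd $n$ we have
\begin{equation}\label{eq:lower}
r_{d-1}(n)\gg n^{(d-3)/2}.
\end{equation}
This follows from \eqref{eq:jacobi}, on letting any further coordinates run over even integers of
size at most $\sqrt{n/d}$. Hence $N_{d,h}(R)\gg R^{d/2-1}$.

For $d=4$, at least one of $h,h+1,h+4$ is not congruent to $0$, $4$ or $7$ modulo $8$. Siegel's
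theorem then gives $r_3(m^2+h)\gg m^{1-\epsilon}$ for all $m$ in some class modulo $4$. Thus
$N_{4,h}(R)\gg R^{1-\epsilon}$, which forces $C_{4,h}>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:omega}]
For $m\geq1$, the function $P_{d,h}$ jumps by $2r_{d-1}(m^2+h)$ at $R=2m^2+h$. Since
$\mathfrak c_{d,h}>0$, infinitely many of these jumps are $\gg m^{d-3}$. This is the first claim.

For the second, let $y$ be large. By the Chinese remainder theorem there is a positive
$m\le e^{O(y)}$ such that $m^2+h$ is odd and divisible by every $p\le y$ with $g(p)=2$. These primes
are the ones on which the nonprincipal character $(\frac{-4h}\cdot)$ equals $1$. So
\eqref{eq:jacobi} and Mertens' theorem in progressions give
\[
r_4(m^2+h)\ge8(m^2+h)\prod_{\substack{p\le y\\ g(p)=2}}\Big(1+\frac1p\Big)
\gg m^2\sqrt{\log y}\gg m^2\sqrt{\log\log m}.\qedhere
\]
\end{proof}

\section{Directions for Further Investigation}

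The exponent in the one-sheeted hyperboloid problem is now undetermined only in dimensions $3$ and
$4$, where we expect errors of size $R^{1/4+\epsilon}$ and $R^{1/2+\epsilon}$.

For $d=4$, our three main estimates \eqref{eq:lambdasum}, Lemma~\ref{lem:smooth} and
\eqref{eq:unsmooth} coincide for moduli near $T^{10/13}$ and intervals of length $T^{6/13}$. Any
improvement along these lines must begin in that range. Even the Riemann hypothesis takes the
method only to $R^{2/3+\epsilon}$, as it does for prime geodesics.

For $d=5$, it would be interesting to know whether the lower bound $R\sqrt{\log\log R}$ is the true
order. Lemma~\ref{lem:multi} gives no information about moduli with few prime factors, and already
for prime moduli the trivial bound is $R\log\log R$.

\end{document}
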